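\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\U}{\mathrm{U}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\re}{Re}

\title[Short proofs of two theorems on amenable groups]{Short proofs of the lifting theorem and of Bogolyubov's lemma for amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conant, Hrushovski and Pillay proved that a definable homomorphism from an ultraproduct of amenable groups to a compact Lie group is an ultralimit of homomorphisms. They combined this with the stabilizer theorem to obtain an ineffective Bogolyubov lemma for amenable groups. We give short, mutually independent proofs of both theorems from textbook facts. The first proof works for every ultrafilter and includes the required form of Kazhdan's theorem. The second uses no model theory and gives explicit bounds.
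\end{abstract}

\maketitle

\section{Introduction}

An \emph{invariant measure} on a group is a left-invariant finitely additive probability measure on all its subsets. A group is \emph{amenable} if it has one. Matrices carry the operator norm. A \emph{$(\delta,\U(n))$-Bohr neighborhood} in $G$ is a set
\[
B(\rho,\delta)=\{g\in G:\|\rho(g)-1\|<\delta\},
\]
where $\rho\colon G\to\U(n)$ is a homomorphism.

Let $G$ be a structure in classical or continuous logic, and let $S_1(G)$ be its compact Hausdorff space of complete $1$-types over $G$. A map $\tau$ from $G$ to a compact Hausdorff space is \emph{definable} if $\tau(x)=\tau^*(\tp(x/G))$ for some continuous map $\tau^*$ on $S_1(G)$. When $G=\prod_\cU G_i$, we write $\tau=\lim_\cU\tau_i$ if $\tau([x_i])=\lim_\cU\tau_i(x_i)$ for every $(x_i)\in\prod_iG_i$.

We prove both theorems stated in the introduction of \cite{CHP}, in the following forms.

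\begin{mainthm}\label{A}
Let $G=\prod_\cU G_i$ be an ultraproduct, along any ultrafilter, of classical or continuous structures expanding amenable groups. Let $\tau\colon G\to K$ be a definable homomorphism to a compact Lie group. Then there are homomorphisms $\tau_i\colon G_i\to K$ with $\tau=\lim_\cU\tau_i$.
\end{mainthm}

\begin{mainthm}\label{B}
Let $0<\alpha\le1$ and let $\epsilon\colon\R^+\times\Z^+\to\R^+$ be any function. Put
\[
F(n)=\left\lceil\frac{12\cdot25^{n^2}}{\alpha^2\min\{\alpha,\epsilon(1/2,n)\}}\right\rceil,
\qquad k=\lfloor\log_{3/2}(1/\alpha)\rfloor,
\]
and let $F^k$ be the $k$-th iterate of $F$. Let $\mu$ be an invariant measure on a group $G$, and let $A\subseteq G$ have $\mu(A)\ge\alpha$. Then for some $n\le F^k(1)$ there is a $(1/2,\U(n))$-Bohr neighborhood $B$ such that
\begin{enumerate}
\item[(i)] $B\subseteq(AA^{-1})^2$;
\item[(ii)] $AAA^{-1}$ contains a translate of $B$;
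\item[(iii)] $\mu(B\setminus AA^{-1})<\epsilon(1/2,n)\,\mu(B)$.
\end{enumerate}
\end{mainthm}

\subsection*{Previous proofs}
Theorem~\ref{A} is \cite[Theorems 1.1 and 4.12]{CHP}, where the index set is countable or the ultrafilter is countably incomplete. That is the only earlier proof we know. It constructs \emph{definable} lifts of $\tau$. For this it uses a retraction theorem for zero-dimensional spaces in classical logic, and Tietze extension and absolute neighborhood retracts in continuous logic. It then encodes the lifts in a two-sorted continuous language, quotes the stability theorem of Kazhdan \cite{Kaz} and Alekseev--Glebski\u{\i}--Gordon \cite{AGG}, and diagonalizes.

Theorem~\ref{B} is \cite[Theorems 1.2 and 5.9]{CHP}, where the radius $\delta$ and the degree $n$ satisfy ineffective bounds $\delta^{-1},n\le O_{\alpha,\epsilon}(1)$. The proof there uses an ultraproduct, the stabilizer theorem, the Peter--Weyl theorem and Theorem~\ref{A}. Conant and Pillay \cite[Theorem 5.1]{CP} gave a second proof from their regularity lemma for stable functions. That lemma rests on continuous stability theory, the Ellis--Nerurkar theory of weakly almost periodic flows, and again Theorem~\ref{A}.

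Part (i) goes back to Bogolyubov and Ruzsa \cite{Ruz} in the abelian case, and to Conant \cite{Con} for finite groups. Conant and Terry \cite[\S1.3 and \S2.3]{CT} noted in 2025 that, even for finite groups, all known proofs of (i) were ineffective and used model theory. Bj\"orklund and Griesmer \cite{BG} proved a quantitative form of (ii) by Fourier analysis on the Bohr compactification. They state a bound on the number of irreducible representations, and their Parseval estimate also controls the degrees. Versions of (iii) with a null exceptional set, but with no bound on $\delta$ or $n$, are in \cite{BBF,ConF}.

\subsection*{What is new}
For Theorem~\ref{A}, we observe that the lifts need not be definable, since the conclusion does not ask for definable $\tau_i$. Arbitrary lifts come from one truncated series, in both logics at once (Lemma~\ref{lift}). This removes the retraction theory, the reduction to a countable language and the two-sorted formalism. Each lift is then corrected just once, which removes the diagonalization and the hypothesis on the ultrafilter. The correction step (Lemma~\ref{correct}) is the known stability theorem, up to the constant. It is quoted in \cite{CHP}; we prove it.

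For Theorem~\ref{B} the method is different from both earlier proofs. We let $G$ act on the top eigenspaces of a single positive operator on $L^2(\mu)$, and Bessel's inequality bounds their dimension. This action is already a representation of $G$ itself, so no ultraproduct, compactification or approximate homomorphism occurs. To our knowledge, the absolute radius and the explicit degree bound in Theorem~\ref{B} are new. For (i) alone, degree $\lceil\alpha^{-2}\rceil$ suffices (Proposition~\ref{poly}).

\subsection*{Sources of ideas}
Iterated averaging of almost homomorphisms goes back to \cite{GKR,Kaz}. Our proof of Lemma~\ref{correct} adapts Shtern's argument for unitary groups \cite{Sht}, as presented in \cite[Theorem 3.2]{BOT}; we average logarithms in order to stay inside $K$. The operator in Lemma~\ref{spec} is familiar from the representation theory of compact groups, and bounding dimensions by a trace is as in \cite{Gow}. The three-part splitting in Lemma~\ref{almost} follows the spectral proof of the regularity lemma \cite{Sze,Tao}. That (i) and (ii) follow from a strong form of (iii) is observed in \cite[Remark 5.11]{CHP}.

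\subsection*{Background}
An invariant measure $\mu$ defines a positive, left-invariant linear functional $\int\cdot\,d\mu$ on bounded functions. We integrate matrix-valued functions entrywise. Then $\|\int\phi\,d\mu\|\le\sup\|\phi\|$, and the integral lies in any real subspace that contains the values of $\phi$. Countable additivity is never used.

The proof of Theorem~\ref{B} uses the spectral theorem for a bounded self-adjoint operator. The proof of Theorem~\ref{A} uses the theorems of {\L}o\'s and Stone--Weierstrass, and two standard facts about Lie groups. First, a compact Lie group is isomorphic to a closed subgroup $K$ of some $\U(n)$ \cite[Corollary 4.22]{Kna}. Second, if $\mathfrak k$ is the Lie algebra of such a $K$, then $\exp\mathfrak k\subseteq K$, and the principal logarithm of each element of $K$ sufficiently near $1$ lies in $\mathfrak k$ \cite[Theorem 3.42]{Hall}.

\section{Proof of Theorem \ref{A}}

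Regard $K$ as a closed subgroup of $\U(n)\subseteq M_n(\C)$.

\begin{lemma}\label{lift}
If $\tau\colon G=\prod_\cU G_i\to K$ is definable, then $\tau=\lim_\cU f_i$ for some maps $f_i\colon G_i\to K$.
\end{lemma}

\begin{proof}
Call a scalar- or matrix-valued function on $G$ \emph{liftable} if it equals $\lim_\cU\phi_i$ for some functions $\phi_i$ on the $G_i$. View formulas with parameters as real-valued functions, with values $0$ and $1$ in the classical case. They are liftable by {\L}o\'s's theorem, and hence so are polynomials in them. Formulas are continuous on $S_1(G)$ and separate its points. So Stone--Weierstrass, applied to each matrix entry, gives liftable $\psi_m\colon G\to M_n(\C)$ with $\|\tau-\psi_m\|_\infty\le2^{-m}$. Take $\psi_0=0$ and put $\phi_m=\psi_m-\psi_{m-1}$. Then
\[
\tau=\sum_{m\ge1}\phi_m,\qquad\|\phi_m\|_\infty\le3\cdot2^{-m}.
\]
Write $\phi_m=\lim_\cU\phi_{m,i}$, and replace by $0$ every value of $\phi_{m,i}$ whose norm exceeds $4\cdot2^{-m}$. This changes no ultralimit. The series $h_i=\sum_m\phi_{m,i}$ now converges uniformly in both $i$ and the argument, so $\tau=\lim_\cU h_i$.

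Let $f_i(y)$ be any point of $K$ nearest to $h_i(y)$. For $x=[x_i]$ we have $\tau(x)\in K$, so
\[
\|f_i(x_i)-h_i(x_i)\|\le\|\tau(x)-h_i(x_i)\|.
\]
The right side tends to $0$ along $\cU$. Hence $\tau=\lim_\cU f_i$.
\end{proof}

For a map $f$ from a group to $K$, put $\df(f)=\sup_{g,h}\|f(gh)-f(g)f(h)\|$.

\begin{lemma}\label{correct}
There is $C=C(K)$ such that, for every amenable group $\Gamma$ and every map $f\colon\Gamma\to K$, some homomorphism $\rho\colon\Gamma\to K$ satisfies $\|\rho-f\|_\infty\le C\df(f)$.
\end{lemma}

\begin{proof}
Fix $0<r\le1/32$ such that every $u\in K$ with $\|u-1\|\le r$ has $\log u\in\mathfrak k$. Diagonalizing shows that $\|\log u\|\le2\|u-1\|$ for these $u$, and that
\begin{equation}\label{taylor}
\|e^X-1-X\|\le\tfrac12\|X\|^2\qquad(X\in\mathfrak k).
\end{equation}
Put $C=2/r$. If $\df(f)>r$, the trivial homomorphism works.

Suppose that $\df(f)\le\eta\le r$. We construct $f'\colon\Gamma\to K$ with
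\begin{equation}\label{step}
\df(f')\le\eta/2,\qquad\|f'-f\|_\infty\le2\eta.
\end{equation}
Let $\mu$ be an invariant measure on $\Gamma$, and set
\[
c(g,x)=f(gx)f(x)^{-1},\qquad M(g)=\int c(g,x)\,d\mu(x).
\]
Both matrices are within $\eta$ of $f(g)$, and $\|M(g)\|\le1$. Since $c(gh,x)=c(g,hx)c(h,x)$ and $\mu$ is left-invariant,
\[
M(gh)-M(g)M(h)=\int\bigl(c(g,hx)-M(g)\bigr)\bigl(c(h,x)-M(h)\bigr)\,d\mu(x).
\]
This has norm at most $4\eta^2$.

To return to $K$, write $c(g,x)=e^{X(g,x)}f(g)$ with $X(g,x)\in\mathfrak k$ and $\|X(g,x)\|\le2\eta$. Put
\[
Y(g)=\int X(g,x)\,d\mu(x)\in\mathfrak k,\qquad f'(g)=e^{Y(g)}f(g)\in K.
\]
By \eqref{taylor}, both $M(g)$ and $f'(g)$ are within $2\eta^2$ of $(1+Y(g))f(g)$. So $\|f'-M\|_\infty\le4\eta^2$. It follows that $\df(f')\le4\eta^2+3\cdot4\eta^2\le\eta/2$ and $\|f'-f\|_\infty\le\eta+4\eta^2\le2\eta$. This proves \eqref{step}.

Now start with $\eta=\df(f)$ and repeat the step with $\eta/2,\eta/4,\dots$. The resulting maps converge uniformly to a map $\rho\colon\Gamma\to K$ with $\df(\rho)=0$ and $\|\rho-f\|_\infty\le4\df(f)\le C\df(f)$.
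\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $f_i$ from Lemma~\ref{lift}. Choose $x_i,y_i\in G_i$ with
\[
\|f_i(x_iy_i)-f_i(x_i)f_i(y_i)\|\ge\tfrac12\df(f_i).
\]
With $x=[x_i]$ and $y=[y_i]$, the left side has ultralimit $\|\tau(xy)-\tau(x)\tau(y)\|=0$. Hence $\lim_\cU\df(f_i)=0$. Lemma~\ref{correct} gives homomorphisms $\tau_i\colon G_i\to K$ with $\|\tau_i-f_i\|_\infty\le C\df(f_i)$. Therefore $\lim_\cU\tau_i=\lim_\cU f_i=\tau$.
\end{proof}

\section{Proof of Theorem \ref{B}}

This section is independent of the previous one. Fix a group $G$ with an invariant measure $\mu$, and a set $A$ with $a:=\mu(A)\ge\alpha>0$.

Give the bounded functions $G\to\C$ the form $\ip uv=\int u\bar v\,d\mu$. Factor out the null vectors and complete, to obtain a Hilbert space $H$. The group acts unitarily on $H$ by $(gu)(x)=u(g^{-1}x)$. The vector $f=\one_A-a$ is orthogonal to the constants, so
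\begin{equation}\label{corr}
\|f\|^2=a-a^2,\qquad\mu(gA\cap hA)=a^2+\ip{gf}{hf}.
\end{equation}

\begin{lemma}\label{spec}
There are $G$-invariant subspaces $H_1\subseteq H_2\subseteq\cdots$ of $H$ such that $\dim H_n<n$ and
\[
\int|\ip{gf}{w}|^2\,d\mu(g)\le\frac{\|f\|^2\|w\|^2}{n}\qquad\text{for all }w\perp H_n.
\]
\end{lemma}

\begin{proof}
Define a bounded positive operator $T$ on $H$ by
\[
\ip{Tu}{v}=\int\ip{u}{gf}\ip{gf}{v}\,d\mu(g).
\]
Left invariance gives $\ip{Thu}{hv}=\ip{Tu}{v}$ for $h\in G$, so $T$ commutes with $G$. Let $H_n$ be the spectral subspace of $T$ for the interval $(\|f\|^2/n,\infty)$. These subspaces are increasing and $G$-invariant. On $H_n^\perp$ we have $T\le\|f\|^2/n$, which is the stated inequality.

Every unit vector $e\in H_n$ has $\ip{Te}{e}>\|f\|^2/n$. But for orthonormal $e_1,\dots,e_n\in H$, Bessel's inequality gives
\[
\sum_{j=1}^n\ip{Te_j}{e_j}=\int\sum_{j=1}^n|\ip{gf}{e_j}|^2\,d\mu(g)\le\|f\|^2.
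\]
Hence $\dim H_n<n$.
\end{proof}

Let $P_n$ be the orthogonal projection onto $H_n$. Let $\rho_n\colon G\to\U(n)$ be the action on $H_n$, padded with trivial summands to have degree exactly $n$. For $u\in H_n$ and $g\in B(\rho_n,\delta)$,
\begin{equation}\label{pos}
\re\ip{gu}{u}=\|u\|^2-\tfrac12\|gu-u\|^2\ge(1-\delta^2/2)\|u\|^2.
\end{equation}

\begin{lemma}\label{almost}
Let $F\colon\Z^+\to\Z^+$ satisfy $F(n)\ge n$, and let $k=\lfloor\log_{3/2}(1/\alpha)\rfloor$. Then for some $n\le F^k(1)$,
\[
\mu\bigl(B(\rho_n,1)\setminus AA^{-1}\bigr)\le\frac{4}{\alpha^2F(n)}.
\]
\end{lemma}

\begin{proof}
Put $n_j=F^j(1)$ and $s_j=a^2+\|P_{n_j}f\|^2$. By \eqref{corr}, $a^2\le s_j\le a$. Since $(3/2)^{k+1}>1/a$, some $j\in\{0,\dots,k\}$ has $s_{j+1}\le\frac32s_j$. Let $n=n_j\le F^k(1)$ and $N=F(n)$. Split $f=u+v+w$, where
\[
u=P_nf,\qquad v=P_Nf-P_nf,\qquad w=f-P_Nf.
\]
These vectors lie in three mutually orthogonal $G$-invariant subspaces, and
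\[
\|v\|^2=s_{j+1}-s_j\le\tfrac12(a^2+\|u\|^2).
\]

Let $E=B(\rho_n,1)\setminus AA^{-1}$. If $g\in E$, then $gA\cap A=\emptyset$. So \eqref{corr} and \eqref{pos} give
\begin{align*}
0&=a^2+\re\ip{gu}{u}+\re\ip{gv}{v}+\re\ip{gf}{w}\\
&\ge a^2+\tfrac12\|u\|^2-\tfrac12(a^2+\|u\|^2)-|\ip{gf}{w}|.
\end{align*}
Thus $|\ip{gf}{w}|\ge a^2/2$ on $E$. Since $w\perp H_N$ and $\|w\|^2\le\|f\|^2\le a$, Lemma~\ref{spec} gives $\mu(E)\,a^4/4\le a^2/N$. The lemma follows because $a\ge\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Lemma~\ref{almost} with the function $F$ of the theorem. Write
\[
\rho=\rho_n,\quad B=B(\rho,1/2),\quad D=AA^{-1},\quad E=B(\rho,1)\setminus D,\quad m=25^{n^2}.
\]
By the choice of $F$,
\begin{equation}\label{small}
\mu(E)\le\frac{\min\{\alpha,\epsilon(1/2,n)\}}{3m}.
\end{equation}

Suppose some points of $\rho(G)$ have mutual distances at least $1/2$. The open balls of radius $1/4$ about them in $M_n(\C)\cong\R^{2n^2}$ are disjoint and lie in the ball of radius $5/4$ about $0$. Comparing volumes, there are at most $5^{2n^2}=m$ such points. Since $tB=\{g:\|\rho(g)-\rho(t)\|<1/2\}$, a maximal such family gives a cover of $G$ by at most $m$ translates $tB$. Hence $\mu(B)\ge1/m$. As $B\setminus D\subseteq E$, \eqref{small} gives (iii).

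Next, for any $S\subseteq G$ and $t\in G$,
\begin{equation}\label{cover}
\mu(S\cap tB)>\mu(E)\quad\Longrightarrow\quad tB\subseteq SD.
\end{equation}
Indeed, let $y\in tB$. The set $y^{-1}(S\cap tB)$ lies in $B^{-1}B\subseteq B(\rho,1)$ and has measure greater than $\mu(E)$. So it meets $D$, and $y\in SD^{-1}=SD$.

By \eqref{small}, $\mu(D\cap B)\ge1/m-\mu(E)>\mu(E)$. So \eqref{cover} gives $B\subseteq D^2$, which is (i). Finally, one of the covering translates has $\mu(A\cap tB)\ge\alpha/m>\mu(E)$. So \eqref{cover} gives $tB\subseteq AD=AAA^{-1}$, which is (ii).
\end{proof}

\section{A polynomial bound for part (i)}

This section is not needed for the two theorems. It shows that the same operator gives the classical bound of order $\alpha^{-2}$ in every amenable group. We keep the notation of Section 3.

\begin{proposition}\label{poly}
If $n=\lceil\alpha^{-2}\rceil$, then $B(\rho_n,\sqrt2)\subseteq(AA^{-1})^2$.
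\end{proposition}

\begin{proof}
Define $z\in H$ by $\ip zv=\int\ip{xf}{v}\,d\mu(x)$ for $v\in H$. By left invariance, $G$ fixes $z$. Taking $v=z$ gives $\|z\|^2=\ip fz$, and so $\ip{z}{gf}=\|z\|^2$ for all $g$. By \eqref{corr},
\[
\int\mu(A\cap xA)\,\mu(xA\cap gA)\,d\mu(x)=a^4+2a^2\|z\|^2+\ip{Tf}{gf}.
\]
Put $u=T^{1/2}P_nf\in H_n$ and $w=f-P_nf$. Then $\ip{Tf}{gf}=\ip{u}{gu}+\ip{Tw}{gw}$. If $g\in B(\rho_n,\sqrt2)$, the first term has nonnegative real part by \eqref{pos}. The second has modulus at most $\|f\|^4/n<a^2/n\le a^4$. So the integral is positive, and some $xA$ meets both $A$ and $gA$. Then $x$ and $x^{-1}g$ both lie in $AA^{-1}$, and $g\in(AA^{-1})^2$.
\end{proof}

\end{document}
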